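# On the summation of long-range many-body interactions in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sums of a $k$-body kernel over all $k$-tuples of $N$ points in $\mathbb R^d$. For $k=2$, the fast multipole method evaluates such sums in linear time. We show that the same is possible for every fixed $k$. If the kernel is a product of asymptotically smooth pair kernels, the sum and all $N$ potentials can be computed to accuracy $\varepsilon$ with $O(N\log^{dk}(1/\varepsilon))$ operations, after a geometric preparation of cost $O(N\log N)$. This holds for every distribution of the points and every graph of interacting pairs. Kernels without product structure can be summed in linear time when the points fill a volume. In general, their cost depends logarithmically on the spread of the points, and such a dependence is unavoidable. Consequences are that graph lattice sums of any treewidth can be computed in polylogarithmic time, and every fixed order of the Møller–Plesset series of an insulating site model in nearly linear time.

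## 1 Introduction

Interactions of long range are expensive to sum because every particle feels every other one. For pair potentials, this difficulty was removed by the fast multipole method [10], [7] and by its algebraic counterpart, the $\mathcal H^2$-matrices [12]. But many interactions are not pairwise. Dispersion forces have many-body parts, and each order of a perturbation expansion with Coulomb or dipolar couplings adds further bodies. One is led to sums

$$
E=\sideset{}{'}\sum_{x_1,\dots,x_k\in X}q_1(x_1)\cdots q_k(x_k)\,K(x_1,\dots,x_k)\tag{1.1}
$$

over a set $X\subset\mathbb R^d$ of $N$ points with given weights $q_i$, and to the potentials

$$
u(x_1)=\sideset{}{'}\sum_{x_2,\dots,x_k\in X}q_2(x_2)\cdots q_k(x_k)\,K(x_1,\dots,x_k),\qquad x_1\in X.\tag{1.2}
$$

The prime restricts the sums to distinct points. Often the kernel is a product

$$
K(x_1,\dots,x_k)=\prod_{i<j}\kappa_{ij}(x_i,x_j)\tag{1.3}
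$$

or a short sum of such products. The best known example is the Axilrod–Teller potential [2]

$$
\frac{1+3\cos\theta_1\cos\theta_2\cos\theta_3}{(r_{12}\,r_{23}\,r_{13})^3},\tag{1.4}
$$

in which the $r_{ij}$ and $\theta_i$ are the sides and angles of the triangle formed by three atoms. Direct summation takes about $N^k$ operations.

The extension of multipole methods to the kernels (1.3) was taken up by Lee, Ozakin, and Gray [14]. They obtained a tree code, but left the translation operators for the general case open and noted that some configurations admit hardly any speedup. Special graphs of interacting pairs are easier. Trees reduce to matrix-vector products, and rings to traces of products of hierarchical matrices. In particular, product kernels of three bodies are within reach of Börm's multiplication of $\mathcal H^2$-matrices [5]. Valeeva [18] has recently given a particle-mesh method for the rings of many-body dispersion, with an error bound that decays algebraically in the cutoff of the basis. For general graphs on a lattice, Buchheit and Rupp [6] eliminate the variables one by one, at a cost whose exponent grows with the treewidth. We know of no earlier method that is linear or nearly linear for all graphs, or for general kernels without product structure, with a cost polylogarithmic in the accuracy.

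Our purpose is to give such a method. The obstacle is that a tuple can involve $k-1$ different length scales. It does not help to subdivide until all clusters are well separated: for uniformly spaced points, the configurations with two close pairs far from each other already require about $N^2$ tuples of clusters. We therefore attach moments to whole tuples of neighboring clusters and include their internal interactions in these moments. Only $O(N)$ such tuples occur, and their moments obey an exact recursion. Its combinatorial pattern, dynamic programming over connected sets along a sequence of mergers, is that of the algorithms for graphs of bounded twin-width in [4]. The constant blocks used there are replaced here by polynomial ones.

## 2 Nested partitions and piecewise polynomial matrices

The dimension $d\ge1$, the number $k\ge3$ of bodies, and a number $0<\eta\le1/2$ are fixed. Unless otherwise stated, constants depend only on them. We write $|x|$ for the maximum norm on $\mathbb C^d$ and $\|x\|$ for the euclidean norm. The diameter of $X$ and the smallest distance of its points, both in the maximum norm, are $D$ and $\delta$. The degree of a polynomial is its largest degree in a single coordinate. We work in exact arithmetic. An arithmetic operation, a comparison, a rounding, and the evaluation of an elementary function or a given kernel each count as one operation.

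For nonempty sets $A,B\subset X$, let $h(A)$ be the diameter of $A$ and $\rho(A,B)$ the distance of the two bounding boxes, again in the maximum norm. Then

$$
\rho(A,B)\le|x-y|\le\rho(A,B)+h(A)+h(B),\qquad x\in A,\ y\in B.\tag{2.1}
$$

Let $\beta=\lceil 8k/\eta\rceil$ and $\gamma=8\beta$. Let $R\ge0$ be a further parameter, which is zero except in Sect. 7. We call $A$ and $B$ *separated* if

$$
\rho(A,B)>\max\{\gamma h(A),\gamma h(B),R\},\tag{2.2}
$$

and *neighbors* otherwise. Every set is its own neighbor. Subsets of separated sets are separated.

Starting from $\mathcal P_1=\{X\}$, we construct partitions $\mathcal P_1,\dots,\mathcal P_N$ of $X$, whose members we call clusters. Let $h_t$ be the largest diameter of a cluster in $\mathcal P_t$. To obtain $\mathcal P_{t+1}$, we cut one cluster of this diameter in two, by the hyperplane that bisects a longest edge of its bounding box. The last partition consists of single points. The clusters form the fair split tree of Callahan and Kosaraju, which can be built with $O(N\log N)$ operations for any $X$, see [7]. Sorting its nodes by diameter, parents first in case of ties, gives the partitions. The following packing argument goes back to the same paper.

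**Lemma 2.1.** *One has $h_t\le 2Dt^{-1/d}$. Every cluster in $\mathcal P_t$ has at most $\Delta=C(1+R/\delta)^d$ neighbors in $\mathcal P_t$.*

*Proof.* Enclose $X$ in a cube of edge length $D$, its cell. Whenever a cluster is cut, cut its cell by the same hyperplane. In step $t$, both new cells have width at least $h_t/2$ in the direction of the cut. Since the $h_t$ do not increase, all edges of all cells of $\mathcal P_t$ have length at least $h_t/2$. Comparing volumes gives the first assertion.

Fix a point $x$ of a cluster in $\mathcal P_t$. By (2.1), all neighbors of this cluster lie within distance $(\gamma+2)\max\{h_t,R\}$ of $x$. If $h_t>R$, choose in the cell of each neighbor a cube of edge length $h_t/2$ that contains one of its points. These cubes do not overlap and lie within distance $(\gamma+3)h_t$ of $x$, so their number is bounded. If $h_t\le R$, it suffices to observe that at most $(1+2(\gamma+2)R/\delta)^d$ points of $X$ lie within distance $(\gamma+2)R$ of $x$. ∎

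The pairs $(x,y)\in X\times X$ with $|x-y|\le R$ form the *near field*. For $R=0$, this is the diagonal. For every other pair, there is a first partition in which the clusters $A\ni x$ and $B\ni y$ are separated. We call $A\times B$ the *block* of the pair.

Points that share a cluster also share their clusters in all earlier partitions. Hence the blocks are disjoint, and the product of any two separated clusters of the same partition lies in a single block. A cut creates at most $4\Delta$ blocks, so there are at most $4\Delta N$ of them.

A matrix $H$ on $X\times X$ is *piecewise polynomial* of degree $p$ if, on every block, $H(x,y)$ is given by a polynomial of degree at most $p$ in $x$ and $y$. Its near-field entries are arbitrary. The polynomials are specified by their coefficients or by their values on a tensor grid.

We call a kernel $\kappa(x,y)$, defined for $x\ne y$ in $\mathbb R^d$, *admissible* with majorant $M$ if, for all $x\ne y$, it extends holomorphically to the set

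$$
|z-x|<\eta|x-y|,\qquad|w-y|<\eta|x-y|\tag{2.3}
$$

and is bounded there by $M(x,y)$. This is the usual asymptotic smoothness in complex form. For small $\eta$, the extension of the euclidean distance to (2.3) equals $\|x-y\|(1+O(\eta))$. Thus every power $\|x-y\|^{-\nu}$ is admissible with a multiple of itself as majorant. The components of $(x-y)/\|x-y\|$ are admissible with a constant majorant. Such kernels can be interpolated in the standard way [12].

**Lemma 2.2.** *For every admissible kernel $\kappa$ and every $p\ge1$, there is a piecewise polynomial matrix $H$ of degree $p$, determined by $(p+1)^{2d}$ values of $\kappa$ per block, such that outside the near field*

$$
|H(x,y)-\kappa(x,y)|\le C\,2^{-p}M(x,y).\tag{2.4}
$$

*Proof.* For a block $A\times B$, let $r=\rho(A,B)/(2\gamma)$. By (2.2), the cubes of radius $r$ about the centers of the two bounding boxes contain $A$ and $B$. Interpolate $\kappa$ on the Chebyshev grid of their product. For any $(x,y)\in A\times B$, the concentric closed polydisc of radius $3r$ lies in the set (2.3), because $4r\le2|x-y|/\gamma<\eta|x-y|$. The estimate (A.1) of the appendix gives (2.4). ∎

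## 3 The exact summation of piecewise polynomial interactions

Let $H_{ij}$, $1\le i<j\le k$, be piecewise polynomial matrices of degree $p\ge1$. We want to evaluate

$$
\sum_{x_1,\dots,x_k\in X}\ \prod_iq_i(x_i)\prod_{i<j}H_{ij}(x_i,x_j)\tag{3.1}
$$

without any further error.

Let $S$ be a nonempty subset of $\{1,\dots,k\}$. Let $V_S$ be the space of the polynomials of degree at most $(k-|S|)p$ in the variables $x_i$, $i\in S$. To every tuple $\mathbf A=(A_i)_{i\in S}$ of clusters of one partition, with repetitions allowed, we assign the functional

$$
\mu_{\mathbf A}(f)=\sum_{x_i\in A_i,\ i\in S}f(x)\prod_{i\in S}q_i(x_i)\prod_{\substack{i,j\in S\\ i<j}}H_{ij}(x_i,x_j),\qquad f\in V_S.\tag{3.2}
$$

For $|S|=1$, it comprises the ordinary multipole moments of a cluster. For $|S|=k$, the space $V_S$ consists of the constants, and the sum (3.1) is $\mu_{(X,\dots,X)}(1)$.

Join $i,j\in S$ by an edge if $A_i$ and $A_j$ are neighbors. The tuple is *connected* if this graph is connected. Note that the graph describes the position of the clusters and does not depend on the matrices. The connected tuples determine all others.

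**Lemma 3.1.** *Let $S_1,\dots,S_m$ be the components of the graph of $\mathbf A$, and let $\mathbf A_1,\dots,\mathbf A_m$ be the corresponding subtuples. Let $Q$ be the product, over all $i<j$ in different components, of the polynomials that represent $H_{ij}$ on $A_i\times A_j$. For every $f\in V_S$, the function $fQ$ belongs to $V_{S_1}\otimes\dots\otimes V_{S_m}$, and*

$$
\mu_{\mathbf A}(f)=(\mu_{\mathbf A_1}\otimes\dots\otimes\mu_{\mathbf A_m})(fQ).\tag{3.3}
$$

*Proof.* If $i$ and $j$ lie in different components, $A_i$ and $A_j$ are separated. Their product lies in one block, so $Q$ is well defined. A variable $x_i$ with $i\in S_l$ occurs in $|S|-|S_l|$ factors of $Q$. The degree of $fQ$ in this variable is therefore at most

$$
(k-|S|)p+(|S|-|S_l|)p=(k-|S_l|)p.
$$

This proves the first assertion. The right-hand side of (3.3) is the sum over $\prod_{i\in S}A_i$ of $fQ$, multiplied by all weights and by those $H_{ij}$ whose indices lie in a common component. On this set, $Q$ equals the product of the remaining $H_{ij}$, and we recover (3.2). ∎

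**Theorem 3.1.** *After a preparation that is independent of the weights and matrices and costs $O(\Delta^{k-1}N\log N)$ operations, the sum (3.1) can be computed exactly with*

$$
O(\Delta^{k-1}N\,p^{dk})\tag{3.4}
$$

*operations. The same bound holds for computing the coefficients of all $N$ numbers $q_1(x)$ in this sum.*

*Proof.* We compute the functionals of all connected tuples of $\mathcal P_t$, for all $S$, in the order $t=N,\dots,1$. The entries of a connected tuple can be listed, starting from any one of them, so that each further entry is a neighbor of an earlier one. A given cluster therefore occurs in at most $C\Delta^{k-1}$ connected tuples of a partition.

A functional on $V_S$ is stored as a cubature formula on a tensor grid with $(k-|S|)p+1$ nodes per coordinate. Its weights are the values of the functional on the Lagrange basis. Any distinct nodes will do. For a tuple of single points, we take a grid through these points. Only one weight can then differ from zero, and it is a product of $O(1)$ values of the $q_i$ and $H_{ij}$. This settles $t=N$.

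Suppose that $\mathcal P_{t+1}$ has been treated and arises from $\mathcal P_t$ by cutting $A$ into $A'$ and $A''$. A connected tuple of $\mathcal P_t$ in which $A$ does not occur is a connected tuple of $\mathcal P_{t+1}$, and its functional is already stored. At most $C\Delta^{k-1}$ tuples remain. In each of them, replace every occurrence of $A$ by $A'$ or $A''$ in all possible ways. The functional is the sum of the functionals of the resulting tuples, of which there are at most $2^k$. Their components are connected tuples of $\mathcal P_{t+1}$, so Lemma 3.1 expresses them by known quantities.

It remains to count the work for one application of (3.3). The tensor product of the stored formulas has at most $(kp)^{d|S|}$ nodes. Each factor of $Q$ depends on $2d$ coordinates. It can be evaluated on the corresponding grid, one coordinate at a time, with $O(p^{2d+1})$ operations. Multiplying the weights by the values of $Q$ costs $O(p^{d|S|})$ operations and, by (3.3), gives a formula that is exact on $V_S$.

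If $|S|=k$, we add up the weights of this formula. If $|S|<k$, we apply it to the Lagrange basis of the new grid. Done one coordinate at a time, this costs $O(p^{d|S|+1})$ operations. The univariate interpolation matrices cost at most $O(p^3)$. Since $k\ge3$, all these numbers are $O(p^{dk})$, and (3.4) follows.

The preparation has to list the connected tuples and, for the separated pairs in them and in their subdivisions, the blocks. It runs from $\mathcal P_1$ to $\mathcal P_N$. The neighbors of $A'$ and $A''$ are found among these two sets and the former neighbors of $A$. Every new connected tuple arises by the above replacement from a connected tuple containing $A$. A separated pair in a subdivided tuple either inherits its block from the parent tuple or is itself a new block. Each cut thus requires $O(\Delta^{k-1})$ insertions and searches in balanced trees, at a cost of $O(\log N)$ each.

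Finally, the functionals with $1\notin S$ do not depend on $q_1$. Once they are known, the rest of the computation consists of additions and of multiplications by known numbers, and it evaluates a linear form in $q_1$. Performing the transposed steps in reverse order yields the coefficients of this form at proportional cost. ∎

Nothing is truncated in passing from one partition to the next. Errors therefore cannot accumulate, even if the cluster tree has depth of order $N$.

## 4 Products of pair kernels

From now until Sect. 7, $R=0$, so that $\Delta$ is a constant. We say that the sums (1.1) and (1.2) are computed *to accuracy $\varepsilon$* with respect to a majorant $M$ of $K$ if the results are the exact sums for a kernel $\widetilde K$ with

$$
|\widetilde K(x)-K(x)|\le\varepsilon M(x)\tag{4.1}
$$

on all tuples of distinct points of $X$. The error of each individual potential is then at most $\varepsilon$ times the potential formed with $M$ and the $|q_i|$. For a product of powers of the distances and nonnegative weights, this bounds the relative error by a multiple of $\varepsilon$. We assume $0<\varepsilon\le1/2$.

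**Theorem 4.1.** *Let the factors in (1.3) be admissible with majorants $M_{ij}$, and let $M=\prod_{i<j}M_{ij}$. For every set $X$ of $N$ points, the sum (1.1) and all potentials (1.2) can be computed to accuracy $\varepsilon$ with*

$$
O\big(N\log^{dk}(1/\varepsilon)\big)\tag{4.2}
$$

*operations, after a preparation of cost $O(N\log N)$ that depends only on $X$.*

*Proof.* Replace $\kappa_{ij}$ by the matrix $H_{ij}$ from Lemma 2.2, with zero diagonal. The product $\widetilde K$ of these matrices vanishes if two points coincide. On all other tuples,

$$
|\widetilde K-K|\le\big((1+C2^{-p})^{k(k-1)/2}-1\big)M.
$$

Thus (4.1) holds for some $p=\log_2(1/\varepsilon)+O(1)$, and Theorem 3.1 applies. ∎

Pairs that do not interact receive the factor one, so every graph is covered. Writing the cosines in (1.4) as scalar products of unit vectors turns that kernel, in three dimensions, into a sum of $28$ admissible products. Forces are covered as well. By Cauchy's estimate, the first derivatives of an admissible kernel are admissible for $\eta/2$, with majorant $CM(x,y)/|x-y|$.

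The exponent of the logarithm must be expected to grow linearly with $k$. Let $X=\{1,\dots,N\}\subset\mathbb R$. The adjacency matrix of any graph on $X$ is the restriction of its interpolation polynomial. This is an admissible kernel with a majorant of size $2^{O(N\log N)}$ on $X\times X$. For unit weights and a suitable $\varepsilon$ with $\log(1/\varepsilon)=O(k^2N\log N)$, rounding the computed sum gives $k!$ times the number of $k$-cliques. Under the exponential time hypothesis, $k$-cliques cannot be detected in time $f(k)N^{o(k)}$, see [8]. This hypothesis therefore excludes a method that needs only $f(k)(N\log(1/\varepsilon))^{o(k)}$ bit operations.

## 5 Kernels without product structure

Now let $K$ be any translation invariant kernel, defined on the tuples of distinct points of $\mathbb R^d$. We call it *admissible* with majorant $M$ if, for each such tuple $x$, it extends holomorphically to

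$$
\Omega(x)=\big\{z\in\mathbb C^{dk}\ \big|\ |(z_i-z_j)-(x_i-x_j)|<\eta|x_i-x_j|\ \text{ for all }i<j\big\}\tag{5.1}
$$

and is bounded there by $M(x)$. An example, for small $\eta$, is the kernel (1.4) multiplied by a damping factor

$$
\frac{1}{1+6\,(r_0/\bar r)^{16}},\qquad\bar r=(r_{12}\,r_{23}\,r_{13})^{1/3},
$$

as in dispersion-corrected density functional theory [11]. Factors such as $(r_{12}+r_{23}+r_{13})^{-\nu}$ are also allowed.

A *standard cube* is a cube $W=c+[-r,r]^d$ whose radius $r$ is an integer power of two and whose center $c\in r\mathbb Z^d$ satisfies $\beta r\le|c|\le2\beta r$. There are boundedly many of each radius, and

$$
\beta r/2\le|y|\le3\beta r,\qquad y\in W.\tag{5.2}
$$

We assign to each block $A\times B$ a standard cube that contains all differences $x-y$ with $x\in A$ and $y\in B$. To find one, take one such difference $y_0$, choose $r$ with $\beta r\le|y_0|<2\beta r$, and round $y_0$ to a point $c\in r\mathbb Z^d$. Then $|y_0-c|\le r/2$. The other differences deviate from $y_0$ by at most $h(A)+h(B)\le2|y_0|/\gamma<r/2$.

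The *type* of a tuple $(x_i)_{i\in S}$ of distinct points of $X$ is the family $\mathbf W=(W_{ij})_{i<j}$ of the cubes assigned to the blocks of the pairs $(x_i,x_j)$. Let $c_{ij}$ be their centers and $r_{ij}=r_{ji}$, in the rest of this section, their radii. By (5.2) and the triangle inequality,

$$
r_{ij}\le12\max\{r_{il},r_{lj}\}\tag{5.3}
$$

for distinct $i,j,l$. For every family of standard cubes we select, by a fixed rule, a spanning tree $T$ of $S$ for which the sum of the radii is minimal. Such trees are familiar from the sector decompositions of renormalization theory [13].

**Lemma 5.1.** *Let a family satisfy (5.3), and let $m_{ij}$ be the largest radius on the path from $i$ to $j$ in $T$. Then*

$$
m_{ij}\le r_{ij}\le12^km_{ij}.\tag{5.4}
$$

*At most $CJ^{|S|-1}$ such families have all their radii among $J$ given consecutive powers of two.*

*Proof.* If $r_{ij}<m_{ij}$, exchanging the longest edge of the path for the edge $ij$ would decrease the sum of the radii. The upper bound follows from (5.3) by induction on the length of the path. The tree and its $|S|-1$ radii thus leave only boundedly many choices for the other radii, and then for the cubes. ∎

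This description also allows us to enumerate the families, and to compute an array address for each, with $O(1)$ operations per family.

**Lemma 5.2.** *For every type $\mathbf W$ of a $k$-tuple, there is a polynomial $\Pi_{\mathbf W}$ of degree $p$ in the $k-1$ differences $x_i-x_j$, $ij\in T$, such that*

$$
|K(x)-\Pi_{\mathbf W}(x)|\le C\,2^{-p}M(x)\tag{5.5}
$$

*for all tuples $x$ of this type. It is determined by $(p+1)^{d(k-1)}$ values of $K$.*

*Proof.* For $y=(y_{ij})_{ij\in T}$, let $z(y)$ be the tuple with $z_1=0$ and $z_i-z_j=y_{ij}$ on $T$. Let $x$ be of type $\mathbf W$, and let the complex vectors $y_{ij}$ satisfy $|y_{ij}-c_{ij}|\le3r_{ij}$. Then $|y_{ij}-(x_i-x_j)|\le4r_{ij}$ on $T$. For an arbitrary pair $i<j$, we sum along the path in $T$ and use (5.4) and (5.2). This gives

$$
|(z_i-z_j)-(x_i-x_j)|\le4(k-1)r_{ij}\le\frac{8(k-1)}{\beta}\,|x_i-x_j|<\eta|x_i-x_j|.
$$

Thus $z(y)\in\Omega(x)$. The function $K(z(y))$ is therefore defined on the product of the cubes $W_{ij}$, $ij\in T$, and extends with the bound $M(x)$ to the polydisc of three times their radii. By (A.1), its Chebyshev interpolant, which does not depend on $x$, has an error of at most $C2^{-p}M(x)$ on this product. At $y_{ij}=x_i-x_j$, translation invariance gives $K(z(y))=K(x)$. ∎

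We measure the spread of the points by

$$
\sigma=\max\Big\{2,\frac{D}{\delta N^{1/d}}\Big\}.\tag{5.6}
$$

It remains bounded for points that fill a volume quasi-uniformly, like the atoms of a solid or a liquid.

**Theorem 5.1.** *For every admissible $k$-body kernel, the sum (1.1) and all potentials (1.2) can be computed to accuracy $\varepsilon$ with*

$$
O\big(N(\log\sigma)^{k-1}\log^{d(2k-1)}(1/\varepsilon)\big)\tag{5.7}
$$

*operations, after a preparation of cost $O(N\log N)$. The number of evaluations of the kernel is*

$$
O\big(\log^{k-1}(2D/\delta)\,\log^{d(k-1)}(1/\varepsilon)\big).\tag{5.8}
$$

*Proof.* Choose $p=\log_2(1/\varepsilon)+O(1)$ so that the right-hand side of (5.5) is at most $\varepsilon M(x)$. Let $\widetilde K=\Pi_{\mathbf W}$ on the tuples of type $\mathbf W$, and $\widetilde K=0$ if two points coincide.

For a standard cube $W$ with center $c$ and a multi-index $\alpha\in\{0,\dots,p\}^d$, let $H^{W,\alpha}(x,y)=(x-y-c)^\alpha$ on the blocks to which $W$ is assigned. Let all other entries be zero. This matrix is piecewise polynomial of degree $p$. Expanding the $\Pi_{\mathbf W}$ about the centers of the cubes gives

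$$
\widetilde K(x)=\sum_{\mathbf W,\boldsymbol\alpha}a_{\mathbf W,\boldsymbol\alpha}\prod_{i<j}H^{W_{ij},\alpha_{ij}}(x_i,x_j),\tag{5.9}
$$

where in each term at most $k-1$ of the multi-indices $\alpha_{ij}$ differ from zero.

We run the recursion of Theorem 3.1 for all these products simultaneously. A functional with index set $S$ depends only on the label $(W_{ij},\alpha_{ij})_{i,j\in S}$ and is computed once per label. We admit all labels with at most $k-1$ nonzero multi-indices. This class is closed under restriction to subsets of $S$, as (3.3) requires.

Consider a connected tuple of $\mathcal P_t$, $t<N$. By (2.1) and (2.2), all its points lie within distance $k(\gamma+2)h_t$ of each other. Its functional vanishes unless the cubes of the label form the type of some tuple of these points. In that case they satisfy (5.3), and by (5.2) their radii lie between $\delta/(3\beta)$ and $Ch_t$. By Lemma 5.1, only

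$$
C\log^{k-1}(2h_t/\delta)\;p^{d(k-1)}
$$

labels have to be treated in step $t$. Each costs $O(p^{dk})$ operations. Lemma 2.1 gives

$$
\log(2h_t/\delta)\le\log(4\sigma)+\log(N/t),
$$

and moreover

$$
\sum_{t=1}^N\log^{k-1}(N/t)\le N\int_0^1\log^{k-1}(1/s)\,\mathrm ds=(k-1)!\,N.
$$

The recursion therefore has the cost (5.7).

A run with unit weights and $\boldsymbol\alpha=0$ counts the tuples of each type and so determines the types that occur. By Lemma 5.1, there are at most $C\log^{k-1}(2D/\delta)$ of them, which together with Lemma 5.2 proves (5.8). Computing the coefficients in (5.9) and forming the linear combination stays within the bound for step $t=1$. The potentials are again obtained by transposition. ∎

On each type, (5.9) is a sum of functions that are separable in the differences $x_i-x_j$. This format has been studied for solutions of elliptic equations in [19].

In contrast to (4.2), the bound (5.7) depends on the distribution of the points. No method can avoid such a dependence.

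**Theorem 5.2.** *Let $\eta$ be sufficiently small. There are $\varepsilon,c>0$ and, for every even $N\ge2k$, a set $X$ of $N$ points with $\log(D/\delta)=O(N)$ for which the following holds. Let a deterministic method access the kernel only through point values. Suppose that it computes (1.1) for unit weights with an error of at most $\varepsilon N^k$, for all admissible kernels with majorant one. Then it needs at least $cN^{k-1}$ values in the worst case.*

*Proof.* Let $N=2n$. Let $X$ consist of the points $\Lambda^ae$, $a=1,\dots,2n$, where $e$ is a coordinate vector and $\Lambda\ge2$. The function $g(s)=4s/(1+s)^2$ satisfies $g(1)=1$, and $|g(s)|\le4\min\{|s|,1/|s|\}$ for $\operatorname{Re}s>0$. For each of the $m=\binom{n}{k-1}$ integer sequences $n<b_2<\dots<b_k\le2n$, set

$$
\varphi_b(x)=\prod_{j=2}^kg\big(\Lambda^{-2b_j}\|x_j-x_1\|^2\big).
$$

For small $\eta$, the extensions of the squared distances to (5.1) have positive real part. Summing geometric series gives $\sum_b|\varphi_b|\le16^{k-1}$ there. If $f=\sum_bc_b\varphi_b$ with $c_b\in[-1,1]$, the kernels $\pm16^{-2(k-1)}f^2$ are thus admissible with majorant one.

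Suppose that the method asks for at most $m/2$ values when applied to the zero kernel. The coefficient vectors for which $f$ vanishes at these arguments form a subspace of codimension at most $m/2$. An extreme point of its intersection with $[-1,1]^m$ has at least $m/2$ coordinates of modulus one. We take it as the coefficient vector of $f$.

Let $|c_b|=1$ and $a\le n$, and consider $x=(\Lambda^ae,\Lambda^{b_2}e,\dots,\Lambda^{b_k}e)$. The arguments of $g$ in $\varphi_b(x)$ are $(1-\Lambda^{a-b_j})^2$. Hence $\varphi_b(x)=1+O(1/\Lambda)$, and the other $|\varphi_{b'}(x)|$ have a sum of size $O(\Lambda^{-2})$, uniformly in $N$. For a fixed large $\Lambda$, it follows that $|f(x)|\ge1/2$.

The sum of $f^2$ over all tuples is therefore at least $nm/8$, which exceeds a fixed positive multiple of $N^k$. But the method returns the same number for both kernels $\pm16^{-2(k-1)}f^2$. For small $\varepsilon$, this is a contradiction. ∎

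The exponent $k-1$ in (5.8) is thus optimal, and Theorem 4.1 does not extend to all admissible kernels.

## 6 Sums over infinite lattices

On a lattice, the recursion repeats itself, and even the factor $N$ disappears. Let $G$ be a connected graph on $\{1,\dots,k\}$ with exponents $\nu_{ij}>d$ on its edges. Let $\Gamma$ be an invertible real $d\times d$ matrix and $\xi\in\mathbb R^d$. The graph lattice sum

$$
\zeta=\sum_{x_2,\dots,x_k\in\mathbb Z^d}\mathrm e^{\,\mathrm i\,\xi\cdot(x_1-x_2)}\prod_{ij\in G}\|\Gamma(x_i-x_j)\|^{-\nu_{ij}},\qquad x_1=0,\tag{6.1}
$$

is understood with the convention that a factor with $x_i=x_j$ is zero. Such sums make up the coefficients of linked-cluster expansions of quantum spin systems with long-range interaction [6]. In this section, $\eta$ and the constants may depend on $\Gamma$ and the exponents.

**Theorem 6.1.** *For every connected graph $G$, the sum (6.1) can be computed with an error of at most $\varepsilon$ in $O(\log^{dk+1}(1/\varepsilon))$ operations.*

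*Proof.* Let $X=\{0,\dots,2^m-1\}^d$. Let $\zeta_m$ be the sum of the terms in (6.1) over all $x_1,\dots,x_k\in X$, divided by $2^{md}$. Counting translates shows that a configuration of diameter $w$ enters $\zeta_m$ with a factor between $\max\{0,1-dw2^{-m}\}$ and one.

Choose $0<s\le1$ with $s<\nu_{ij}-d$ for all edges. The factor then differs from one by at most $(dw2^{-m})^s$. Moreover, $w^s$ is at most the sum of $|x_i-x_j|^s$ over a spanning tree of $G$. Bounding the factors of the other edges by constants and summing over the differences on the tree gives $|\zeta-\zeta_m|\le C2^{-sm}$. So $m=O(\log(1/\varepsilon))$ suffices.

In place of the $\mathcal P_t$, we use the partitions of $\mathbb Z^d$ into dyadic cubes with $2^\ell$ points per edge, the cubes of level $\ell$. The block of two distinct points is formed by the largest separated cubes of equal level that contain them. Lemmas 2.2 and 3.1 use only that the partitions are nested, and they remain valid. We put the two exponentials into $q_1$ and $q_2$. On the edges of $G$, we use the interpolants with zero diagonal, and on the other pairs $H_{ij}=1$. The sum of the products of the majorants over $X^k$ is $O(2^{md})$, so that $p=O(\log(1/\varepsilon))$ suffices. A cube has boundedly many neighbors and $2^d$ children. As in Theorem 3.1, each functional is obtained from those of the preceding level with $O(p^{dk})$ operations.

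The points of a connected tuple of level $\ell$ lie within distance $C2^\ell$ of each other. The pairs in a block of level $\ell'$ have a distance greater than $\gamma(2^{\ell'}-1)$. The functional of the tuple therefore involves only blocks of level at most $\ell+\ell_0$, with a constant $\ell_0$. A translation by a vector in $2^{\ell+\ell_0}\mathbb Z^d$ carries these blocks and their interpolants into those of the translated tuple. It changes the functional only by the shift of its nodes and a known phase factor. Up to such translations, each level has boundedly many connected tuples. We thus reach $\mu_{(X,\dots,X)}(1)$ with $O(mp^{dk})$ operations. ∎

## 7 An example from electronic structure theory

We close with the perturbation series of an insulator. Let $X\subset\mathbb R^3$ be a set of sites with $\delta\ge1$, each carrying one orbital per spin. No periodicity is assumed. Let $F$ be a real symmetric matrix on $X\times X$, with orthonormal real eigenvectors $\psi_s$ and eigenvalues $e_s$, such that

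$$
|F(x,y)|\le C_0\,\mathrm e^{-c_0|x-y|},\qquad g\le|e_s|\le b\tag{7.1}
$$

for given positive constants. In the unperturbed state, the levels with $e_s<0$ are occupied. The perturbation is the pair interaction $v(x,y)=1/\|x-y\|$, with on-site values $|v(x,x)|\le C_0$, normally ordered with respect to this state. Let $E_n$, $n\ge2$, be the coefficients of the perturbation series of the ground state energy. If $F$ is the Fock matrix, shifted by the Fermi level, they are the Møller–Plesset energies.

Goldstone's theorem [9], [17] states that $E_n$ is a linear combination of the values of finitely many diagrams. The diagrams and their coefficients depend only on $n$. A diagram has $n$ interaction lines, with end points $x_1,\dots,x_{2n}$, and $2n$ fermion lines. Each fermion line $\lambda$ joins end points $x_{i(\lambda)}$ and $x_{j(\lambda)}$ of two different interaction lines. The value of the diagram is

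$$
\sum_{x\in X^{2n}}\ \prod_{l=1}^nv(x_{2l-1},x_{2l})\sum_{s_1,\dots,s_{2n}}\frac{\prod_\lambda\psi_{s_\lambda}(x_{i(\lambda)})\,\psi_{s_\lambda}(x_{j(\lambda)})}{\omega_1\cdots\omega_{n-1}}.\tag{7.2}
$$

The diagram prescribes for each $s_\lambda$ whether it runs over the positive or the negative eigenvalues. Each denominator $\omega_l$ is the sum of the $|e_{s_\lambda}|$ over a prescribed nonempty set of lines.

The conventional evaluation of the orders two, three, and four takes $O(N^5)$, $O(N^6)$, and $O(N^7)$ operations. The second order can be reduced to essentially cubic cost without any decay assumption [15]. Local methods such as [16] reach linear cost by approximating or dropping the contributions of distant pairs. As these decay only algebraically, a cutoff alone does not give a cost polylogarithmic in the accuracy. The proof below uses two known devices, the decoupling of denominators [1] and the polynomial approximation of spectral projectors [3]. The Coulomb lines are handled by Theorem 3.1.

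**Theorem 7.1.** *For every fixed $n\ge2$, the energy $E_n$ can be computed from the sites, the entries of $F$, and the on-site values of $v$ with an error of at most $\varepsilon$ in $O(N\log^C(N/\varepsilon))$ operations. The constants depend only on $n$ and on the constants in (7.1).*

*Proof.* It suffices to treat one diagram. Let $L=\lceil\log_2(N/\varepsilon)\rceil$. The sum (7.2) has at most $N^{4n}$ terms. The factors in their numerators are bounded, and the $\omega_l$ lie in $[g,B]$ with $B=2nb$. Within the error allowed, we may therefore replace each $1/\omega_l$ by the first $O(L)$ terms of the series

$$
\frac1\omega=\frac1B\sum_{j\ge0}\Big(1-\frac\omega B\Big)^j.
$$

Multiplying out gives a polynomial of degree $O(L)$ in the $2n$ quantities $|e_{s_\lambda}|$. It has $L^{O(1)}$ monomials, with coefficients of size $2^{O(L)}$. For each monomial, the sums over the $s_\lambda$ decouple. They turn the fermion lines into entries of the matrices

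$$
(\pm F)^j\ \frac{I\pm F(F^2)^{-1/2}}{2},\qquad j=O(L).\tag{7.3}
$$

All entries, all coefficients, and the number of terms are now of size $2^{O(L)}$. It is thus enough to know the matrices (7.3) and $v$ entrywise up to $2^{-C_1L}$, for a sufficiently large constant $C_1$.

The binomial series

$$
(F^2)^{-1/2}=\frac1b\sum_{j\ge0}\binom{2j}{j}4^{-j}\Big(I-\frac{F^2}{b^2}\Big)^j
$$

converges geometrically, because $0\le I-F^2/b^2\le(1-g^2/b^2)I$. To the required accuracy, each matrix (7.3) is therefore a polynomial $P(F)$ of degree $O(L)$ with coefficients of size $2^{O(L)}$.

Let $F_0$ arise from $F$ by deleting the entries with $|x-y|>R_0$. The row sums show that $\|F-F_0\|\le C\mathrm e^{-c_0R_0/2}$ in the spectral norm. Telescoping the powers gives

$$
\|P(F)-P(F_0)\|\le2^{O(L)}\|F-F_0\|.
$$

Hence $R_0=O(L)$ suffices. The entries of the matrices $P(F_0)$ vanish for $|x-y|>R$, where $R=O(L^2)$. They can be computed by sparse multiplications with $NL^{O(1)}$ operations.

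We use this $R$ in (2.2). The matrices $P(F_0)$ and their entrywise products vanish on all blocks and are thus piecewise polynomial. We retain the near-field entries of $v$ and approximate the others by Lemma 2.2, with $p=O(L)$. Pairs of end points that are not joined by a line receive the matrix of ones. Every monomial has now become a sum (3.1) with $k=2n$ and, by Lemma 2.1, $\Delta=O(L^6)$. Theorem 3.1 evaluates it with $NL^{O(1)}$ operations. ∎

All bounds in this paper are operation counts in exact arithmetic, and their constants grow quickly with $k$. We have not analyzed rounding errors, nor determined the number of particles from which the method is faster in practice than direct summation.

## Appendix. On the interpolation error

Let $c\in\mathbb R^m$. Let $f$ be holomorphic near the closed polydisc $|z_\nu-c_\nu|\le3r_\nu$, $\nu=1,\dots,m$, and bounded on it by $M$. Let $I_\nu$ denote interpolation in the coordinate $x_\nu$ at the $p+1$ Chebyshev nodes of the interval $|x_\nu-c_\nu|\le r_\nu$. On the product of these intervals,

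$$
|f-I_1\cdots I_mf|\le C\,2^{-p}M,\tag{A.1}
$$

where $C$ depends only on $m$.

To see this, consider first one coordinate. The node polynomial is bounded on the interval by $2(r_\nu/2)^{p+1}$. By Cauchy's estimate, the derivative of order $p+1$ is bounded there by $(p+1)!\,M(2r_\nu)^{-p-1}$. The Hermite–Genocchi form of the remainder gives $|f-I_\nu f|\le4^{-p}M$.

In the maximum norm, the operators $I_\nu$ are bounded by the Lebesgue constant of the Chebyshev nodes, which is at most $1+(2/\pi)\ln(p+1)\le p+1$. The identity

$$
f-I_1\cdots I_mf=\sum_{\nu=1}^mI_1\cdots I_{\nu-1}(f-I_\nu f)
$$

therefore bounds the error by $m(p+1)^{m-1}4^{-p}M$, and (A.1) follows.
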